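\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cD}{{\cal D}}
\newcommand{\aout}{\alpha^{\rm out}}
\newcommand{\ain}{\alpha^{\rm in}}
\newcommand{\aio}{\alpha^{\rm io}}
\newcommand{\sind}{\sigma_{\rm ind}}

\begin{document}

\title{The autocorrelation function determines the channels and Fano
parameters of a decaying chaotic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random matrix model of photo-induced decay, the autocorrelation
function of the total cross section depends on the transmission coefficients
and on a set of statistical Fano parameters. We prove that it also determines
them. For distinct transmission coefficients below one, this single function
fixes the number of channels, every transmission coefficient, and the external
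and internal Fano parameters of each channel. It therefore fixes the entire
statistics of the cross section, up to a reflection of the energy axis,
however strongly the resonances overlap. For $M$ channels, its values at
$6M+3$ generic times suffice. Under two explicit conditions, the uniqueness
result extends to equal and to perfect couplings. When all channels are
perfectly coupled, we also integrate the autocorrelation function in closed
form.
\end{abstract}

\section{\label{I} Introduction}

A molecule or an atom excited above its fragmentation threshold may break up
at once, or it may first be trapped in long-lived resonances. For an excited
wave packet $|\alpha\rangle$, the two routes interfere in the total photo
cross section
\begin{equation}
\sigma(E)=\langle\alpha|\,\delta(E-H)\,|\alpha\rangle\;.
\end{equation}
An isolated resonance reveals this interference through its
lineshape~\cite{Fano61}. In a chaotic system the lineshapes
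fluctuate~\cite{Ihra02}, and at strong coupling they merge. One then has to
rely on correlation functions.

Fyodorov and Alhassid~\cite{FA98} computed the autocorrelation function for
purely indirect decay. Direct decay was added in~\cite{AFGIM}, and treated at
arbitrary coupling in~\cite{GMI04} by a mapping onto the
Verbaarschot-Weidenm\"uller-Zirnbauer (VWZ) integral~\cite{VWZ85}.
Gorin~\cite{Gor05} distinguished external from internal Fano interference. He
found that the autocorrelation function contains essentially the same
parameter combinations as the distribution of Fano parameters, and proposed it
as a way to quantify the interference when resonances overlap.

This proposal requires that different parameters give different functions.
That is not evident, because there are $3M+1$ parameters and $M$ itself may be
unknown. In the Ericson approximation, only two combinations survive. The same
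issue arises when the VWZ integral is fitted to microwave data with unobserved
channels~\cite{SGSS03,Die10}. Later work has produced high-order short-time
expansions~\cite{GWKR09}, analytic approximations~\cite{Eri13}, and cross
section distributions in the Ericson transition~\cite{KG26}; see~\cite{FS26}
for a review. These results lead from the parameters to the statistics. We
know of no uniqueness theorem in the opposite direction.

Here we prove such a theorem. Section~\ref{F} introduces the model, and
section~\ref{A} states the result. In section~\ref{Z} we continue the
autocorrelation function to complex times, where each channel and each pair of
channels contributes a term of its own. The method is borrowed from the theory
of the Stokes phenomenon and \'Ecalle's resurgence~\cite{MS16}. Terms from
different pairs can fall on top of each other, and a reflection identity
serves to separate them. This yields the transmission coefficients
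(section~\ref{T}) and then the Fano parameters (section~\ref{P}).
Section~\ref{S} gives the closed form at perfect coupling which was asked for
in~\cite{Gor05}. We conclude in section~\ref{C}.

We assume time-reversal invariance and a real initial state. As
in~\cite{Gor05}, the VWZ integral and the mapping onto it are the starting
point. No approximation is made afterwards.

\section{\label{F} The model}

Let $H_0$ be a large matrix from the Gaussian orthogonal ensemble (GOE), with
normalized level density $\rho_0$ at the band center. The real coupling matrix
$V$ has $M$ orthogonal columns $v_c$. The cross section is~\cite{AFGIM,Gor05}
\begin{equation}
\sigma(E)=\|\aout\|^2-\frac1\pi\,{\rm Im}\;b^T\frac{1}{E-H_0+\rmi\pi VV^T}\,b
\;,\qquad b=\ain-\rmi\pi V\aout\;.
\label{F:sig}\end{equation}
We write $\ain=\ain_0+\pi V\aio$ with $V^T\ain_0=0$, and
$\sind=\rho_0\|\ain_0\|^2$. The real $M$-vectors $\aout$ and $\aio$ cause
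external and internal Fano interference. The transmission coefficients are
$T_c=4\kappa_c/(1+\kappa_c)^2$, where $\kappa_c=\pi^2\rho_0\|v_c\|^2$. We use
the branch $0<\kappa_c\le1$, on which $\langle S_{cc}\rangle=\sqrt{1-T_c}$.

\subsection{The parameters}

Let $1=a_1<a_2<\dots<a_n$ be the distinct numbers among $1$ and the $1/T_c$,
and put $a_0=0$. The channels with $T_c=1/a_j$ form \emph{group} $j$. Define
\begin{equation}
\chi(x)=(1+x)\prod_{c=1}^M(1+T_cx)=\prod_{j=1}^n(1+x/a_j)^{m_j}\;,\qquad
\mu_j=m_j/2\;.
\end{equation}
Thus $m_j$ is the size of group $j$ for $j\ge2$, while $m_1-1$ counts the
perfectly coupled channels. With sums over the channels of group $j$, let
\begin{equation}
p_j=\sum_c\frac{T_c}{4}\,|\aio_c-\rmi\aout_c|^2\;,\qquad
z_j=\sum_c\frac{T_c}{4}\,(\aio_c-\rmi\aout_c)^2\;,\qquad p_0=z_0=\sind\;.
\label{F:pz}\end{equation}
Then $|z_j|\le p_j$, with equality for a single channel. We always assume
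$\sum_{j=0}^np_j>0$. The statistical Fano parameters of~\cite{Gor05}, summed
over a group, are
\begin{equation}
\tau^{\rm out}_j=2(p_j-{\rm Re}\,z_j)/p_0\;,\qquad
\tau^{\rm io}_j=2(p_j+{\rm Re}\,z_j)/p_0\;.
\end{equation}

We call a model \emph{admissible} if every group with $m_j\ge2$ satisfies
\begin{itemize}
\item[(i)] $p_j>0$, and
\item[(ii)] $2a_j$ is not among $a_1,\dots,a_n$.
\end{itemize}
A model with pairwise distinct $T_c<1$ is always admissible, even if some or
all of its Fano parameters vanish. Any model with equivalent channels and
$(\aout,\aio)\ne0$ is admissible too, including the case $T_c=1$.

\section{\label{A} The autocorrelation function and its inversion}

Let $\hat C(t)$ be the Fourier transform of the connected autocorrelation
function of $\sigma(E)$, with $t>0$ in units of the Heisenberg time. We use
the abbreviations $\cD f=f(x_1)+f(x_2)-2f(-\lambda)$ and
\begin{equation}
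\cI\{F\}=\frac14\int_{x_1>x_2>0}\!\!\!\rmd x_1\rmd x_2\int_0^1\!\rmd\lambda\;
\frac{\delta\big(t-\lambda-\frac{x_1+x_2}{2}\big)\,(x_1-x_2)\,
\lambda\chi(-\lambda)\;F}
{\sqrt{x_1\chi(x_1)\,x_2\chi(x_2)}\;(x_1+\lambda)^2(x_2+\lambda)^2}\;.
\label{A:I}\end{equation}
The weight in $\cI$ is positive. In the time domain, the VWZ result
is~\cite{VWZ85,GS02}
\begin{align}
\hat C[S_{ab},S^*_{cd}]=\cI\Big\{&\delta_{ab}\delta_{cd}\,T_aT_c\;
\cD\Big[\frac{x\sqrt{1-T_a}}{1+T_ax}\Big]\,
\cD\Big[\frac{x\sqrt{1-T_c}}{1+T_cx}\Big]\nonumber\\
&+(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,T_aT_b\;
\cD\Big[\frac{x(1+x)}{(1+T_ax)(1+T_bx)}\Big]\Big\}\;.
\label{A:VWZ}\end{align}
Following~\cite{GMI04,Gor05}, add a weak channel $0$ by extending $V$ to
$W=(\varepsilon\ain_0/2\pi,\,V)$. The vector
$u=(\rmi,\,\varepsilon(\aout+\rmi\aio)/2)$ satisfies
$Wu=\rmi\varepsilon b/2\pi$. Hence the fluctuating part of $\sigma$ is that of
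$2\varepsilon^{-2}\,{\rm Re}\,u^TSu$, in the limit $\varepsilon\to0$. Since
$T_0\simeq\varepsilon^2\sind$, the group sums of $T_au_a^2/\varepsilon^2$ and
$T_a|u_a|^2/\varepsilon^2$ tend to $-z_j$ and $p_j$. Equation~(\ref{A:VWZ})
then gives
\begin{equation}
\hat C(t)=\cI\{J\}\;,\qquad J=\cD g\;\cD\bar g+2\,\cD f\;,
\label{A:C}\end{equation}
\begin{equation}
g=p_0x+\sum_{j=2}^n\frac{z_j\sqrt{1-1/a_j}\;x}{1+x/a_j}\;,\qquad
f=x(1+x)h^2\;,\qquad h=p_0+\sum_{j=1}^n\frac{p_j}{1+x/a_j}\;.
\end{equation}
Here $\bar g$ is $g$ with complex conjugated coefficients. For $t\to0$ one has
$J=4t\,h(0)^2+O(t^2)$ and $2t\,\cI\{1\}\to1$, so that
\begin{equation}
\hat C(0^+)=2\,(p_0+p_1+\dots+p_n)^2\;.
\label{A:C0}\end{equation}

For $\aio=0$, equation~(\ref{A:C}) agrees with~\cite{GMI04,Gor05}. For
$\aio\ne0$ it corrects the general formula of~\cite{Gor05}. In the notation
used there, the coefficients of $\Pi_{0a}$ and $\Pi_{ab}$ should be
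$2\tau_a^+$ and $\tau_a^+\tau_b^+/4$. As a check, let $T_c\to0$ at fixed
$\ain$, with $\aout=0$. Then (\ref{A:C}) depends on $\ain$ only through its
norm, as orthogonal invariance requires.

\paragraph{Uniqueness theorem}
\emph{Two admissible models have the same $\hat C(t)$ for all $t>0$ if and
only if}
\begin{itemize}
\item \emph{they have the same number of channels and the same transmission
coefficients,}
\item \emph{they have the same $p_0,\dots,p_n$, and}
\item \emph{their lists $(z_0,z_2,\dots,z_n)$ agree up to a common phase
factor and, possibly, a common complex conjugation.}
\end{itemize}
\emph{If $\sind>0$, the phase factor is one. If each model has pairwise
distinct $T_c<1$, it suffices that the functions agree on some open
subinterval of $(0,1)$.}

\medskip
Sufficiency follows at once from (\ref{A:C}). Necessity is proved in
sections~\ref{Z}--\ref{P}. We first draw three consequences.

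\paragraph{Complete statistics}
Suppose that $\sind>0$ and all $T_c<1$. The numbers $p_j$ and $z_j$ give the
Gram matrix of $\aout$ and $\aio$ within group $j$. They fix these vectors up
to a common orthogonal transformation of the group, which the invariance of
the GOE absorbs. Conjugating all $z_j$ amounts to $\aout\to-\aout$.
By~(\ref{F:sig}), this has the same effect as $(E,H_0)\to(-E,-H_0)$. Among
admissible models, $\hat C$ therefore determines the law of the random
function $\sigma(E)$, up to $E\to-E$. In particular, it determines the cross
section distribution and, up to that reflection, all higher correlation
functions and the statistics of lineshapes.

\paragraph{Full collisions}
The autocorrelation function of $S_{aa}$ has the form (\ref{A:C}), with
$p_j=z_j=T_a$ for the group of channel $a$, and all other $p_k,z_k$ zero.
Among systems with distinct $T_c<1$, the reflection signal of one antenna thus
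determines the number and the couplings of all unobserved channels.

\paragraph{Finitely many times}
Fix $M$, and let $1>T_1>\dots>T_M>0$ and $\sind>0$. The rescaling at the start
of section~\ref{Z} shows that $\hat C$ is jointly analytic in $t\in(0,1)$ and
in the $3M+1$ parameters. Sontag's theorem~\cite{Son02} applies to analytic
families with $r$ parameters, probed on a connected analytic manifold. It
states that almost every set of $2r+1$ probes separates all pairs of parameter
values which can be separated at all. Hence almost every set of $6M+3$ times
$t_i\in(0,1)$ carries the full information.

By the {\L}ojasiewicz inequality~\cite{BM88}, if $F,G$ are analytic on a
compact box and $G$ vanishes wherever $F$ does, then $|G|\le K|F|^\theta$ for
some $K,\theta>0$. Apply this to pairs of models from a compact box of
parameters, with $F$ the sum of the squared differences of the $\hat C(t_i)$.
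It follows that the $T_c$ and the invariants ${\rm Re}\,z_jz_k^*$ are H\"older
continuous functions of these $6M+3$ data.

\section{\label{Z} Complex times}

For $0<t<1$, the restriction $\lambda\le1$ in (\ref{A:I}) is inactive.
Rescaling $x_1,x_2,\lambda$ by $t$ gives an integral over a fixed triangle.
Its integrand is a fixed integrable weight times a factor which is analytic in
$t$, both near $(0,1)$ and for ${\rm Im}\,t\ne0$. So $\hat C$ continues to the
upper and the lower half plane. On non-real rays, it is bounded at the origin
and grows at most like a power.

We integrate these continuations against $\rme^{2st}$, $s>0$, along the rays
$t\in-\rme^{\pm\rmi\pi/4}\,\mathbb{R}_+$, and substitute $x_i=-\xi_i$,
$\lambda=-\eta$. Up to a model-independent constant, the results are
\begin{equation}
Z_\pm(s)=\int_0^{\infty\,\rme^{\pm\rmi\pi/4}}\!\!\rmd\xi_1
\int_0^{\xi_1}\!\rmd\xi_2\;\Phi(\xi_1,\xi_2)\;,
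\end{equation}
\begin{equation}
\Phi=w(\xi_1)w(\xi_2)\int_0^\infty\!\rmd\eta\;\rme^{-s(\xi_1+\xi_2+2\eta)}\,
\frac{(\xi_1-\xi_2)\,\eta\chi(\eta)\,J}{(\xi_1+\eta)^2(\xi_2+\eta)^2}\;,
\qquad w(\xi)=\frac{1}{\sqrt{\xi\,\chi(-\xi)}}\;.
\end{equation}
The $\eta$-ray has been turned back to the real axis, which meets no
singularity. Both $Z_+$ and $Z_-$ are determined by $\hat C$ on any
subinterval of $(0,1)$.

From now on we regard $g,f,h$ as functions of $\xi$, unless stated otherwise.
Then $\cD f=f(\xi_1)+f(\xi_2)-2f(-\eta)$, and
\begin{equation}
g=-p_0\xi+\sum_{j=2}^n\frac{R_j\,\xi}{a_j(\xi-a_j)}\;,\qquad
f=\xi(\xi-1)h^2\;,\qquad h=p_0-\sum_{j=1}^n\frac{a_jp_j}{\xi-a_j}\;,
\end{equation}
with $R_j=a_j^2\sqrt{1-1/a_j}\;z_j$. For $j\ge2$, the coefficient of
$(\xi_1-a_j)^{-2}$ in $J$ is the constant
\begin{equation}
A_j=|R_j|^2+2a_j^2d_j\,p_j^2\;,\qquad d_j=a_j(a_j-1)>0\;.
\label{Z:A}\end{equation}
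At $\xi_1=1$, $J$ has at most a simple pole, with residue $2p_1^2$.

\paragraph{Decomposition into pairs}
Cut the right half plane along the rays $a_j+\rme^{-\rmi\pi/4}\mathbb{R}_+$,
$j\ge1$, and take $w>0$ on $(0,1)$. The cut domain is simply connected. On it,
$\Phi$ is antisymmetric and holomorphic in both variables. Let $\gamma_0$ be
the ray $\rme^{-\rmi\pi/4}\mathbb{R}_+$. For $j\ge1$, let $\gamma_j$ come in
from infinity along the side of cut $j$ that faces the origin, turn around
$a_j$, and leave along the other side. Define
\begin{equation}
Y_{jk}(s)=\int_{\gamma_k}\!\rmd\xi_1\int_{\gamma_j}\!\rmd\xi_2\;\Phi
=-Y_{kj}(s)\;.
\end{equation}
Let $U_k$ be the integral with both variables on $\gamma_k$ and $\xi_2$
preceding $\xi_1$. The upper ray can be deformed into
$\gamma_0+\gamma_1+\dots+\gamma_n$, traversed in this order. Splitting the
ordered integral accordingly, as one does for iterated
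integrals~\cite{Chen77}, gives
\begin{equation}
Z_+-Z_-=\sum_{0\le j<k\le n}Y_{jk}+\sum_{k=1}^nU_k\;.
\label{Z:dec}\end{equation}

We assign the \emph{level} $a_j+a_k$ to $Y_{jk}$, and the level $2a_k$ to
$U_k$. For large $s$, a term of level $\ell$ is bounded by $\rme^{-s\ell}$
times a power of $s$. The appendix justifies the deformations and proves the
following.

\paragraph{Separation of levels}
\emph{Consider a finite linear combination of such terms, with constant
coefficients, possibly taken from different models. If it vanishes for all
$s>0$, then its part at each level vanishes separately.}

\paragraph{The reflection identity}
Different terms may have the same level, so (\ref{Z:dec}) alone does not
isolate them. For $0\le j\le n$, let
\begin{equation}
X_j=\sum_{k\le j<l}Y_{kl}\;,\qquad e_j=(-1)^{m_1+\dots+m_j}\;,\qquad e_0=1\;.
\end{equation}
We claim that, for real $s>0$ and $j\ge1$,
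\begin{equation}
Y_{0j}^{\,*}=e_jX_j-e_{j-1}X_{j-1}\;.
\label{Z:ref}\end{equation}

The rational function $J$ has real coefficients. Complex conjugation therefore
only replaces the contours by their mirror images, and $w$ by the mirrored
branch $w(\xi^*)^*$. On the interval $(a_j,a_{j+1})$, with $a_{n+1}=\infty$,
that branch equals $e_jw$.

The mirror image of $\gamma_0$ is the upper ray, which is equivalent to
$\sum_{k\ge0}\gamma_k$. The mirror image of $\gamma_j$ comes from the upper
right, crosses the real axis in $(a_{j-1},a_j)$, and returns through
$(a_j,a_{j+1})$. Push its lower end to infinity, parallel to the cuts. The
incoming leg then carries $e_{j-1}w$ and is equivalent to
$-\sum_{l\ge j}\gamma_l$. The outgoing leg carries $e_jw$ and is equivalent to
$\sum_{l>j}\gamma_l$. Hence
\begin{equation}
Y_{0j}^{\,*}=e_j\sum_{k\ge0}\sum_{l>j}Y_{kl}
-e_{j-1}\sum_{k\ge0}\sum_{l\ge j}Y_{kl}\;.
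\end{equation}
By antisymmetry, the terms with $k>j$ cancel in the first sum, and those with
$k\ge j$ cancel in the second. This proves (\ref{Z:ref}).

\paragraph{Large $s$}
Near $a_j$, $w$ is $(a_j-\xi)^{-\mu_j}$ times a non-vanishing analytic
function. Hankel's formula reads
$\int_{\gamma_j}\rmd\xi\,(a_j-\xi)^{-\nu}\rme^{-s\xi}
=2\pi\rmi\,\rme^{-sa_j}s^{\nu-1}/\Gamma(\nu)$. With Watson's lemma we obtain,
for $1\le j<k$,
\begin{equation}
Y_{0j}=c_j\,\rme^{-sa_j}\,s^{\mu_j-3/2}\,\langle J\rangle_{0j}\;,\qquad
Y_{jk}=c_{jk}\,\rme^{-s(a_j+a_k)}\,s^{\mu_j+\mu_k-4}\,\langle J\rangle_{jk}\;.
\label{Z:asy}\end{equation}
The first formula holds for $j=n$ as well. The constants are non-zero, depend
only on $\chi$, and are normalized by $\langle1\rangle\to1$. To find the
leading term of a bracket, expand $J$ about the corner
$(\xi_1,\xi_2,\eta)=(a_j,0,0)$ or $(a_k,a_j,0)$, respectively. Each local
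coordinate counts as $1/s$, and a pole at $a_i$ is replaced according to
\begin{equation}
(\xi-a_i)^{-r}\;\to\;(-s)^r\,\Gamma(\mu_i)/\Gamma(\mu_i+r)\;.
\label{Z:rule}\end{equation}
In $\langle\cdot\rangle_{0j}$, the variables $v=s\xi_2$ and $v'=s\eta$ are
averaged with the positive integrable weight
$v^{-1/2}v'(v+v')^{-2}\rme^{-v-2v'}$.

\section{\label{T} Recovery of the transmission coefficients}

\paragraph{Every channel leaves a signal}
Consider one admissible model and $j\ge2$. If $p_j>0$, then $A_j>0$, and
$\langle J\rangle_{0j}\sim A_js^2/[\mu_j(\mu_j+1)]$.

If $p_j=0$, then $z_j=0$, and $m_j=1$ by condition~(i). Now $J$ is regular at
the corner, where its value is $|g(a_j)|^2+2d_jh(a_j)^2$. If this is positive,
it is the limit of the bracket. Otherwise $g(a_j)=h(a_j)=0$, and
\begin{equation}
J=-2h(0)^2\,(\xi_2+2\eta)+\mbox{terms of second order}\;.
\end{equation}
Since $h(0)=\sum_kp_k>0$, the bracket is then asymptotic to a non-zero
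multiple of $1/s$. In all cases
\begin{equation}
Y_{0j}\sim{\rm const}\cdot\rme^{-sa_j}s^{\nu_j}\;,\qquad
\nu_j=\begin{cases}(m_j+1)/2 & p_j>0\\ -1\mbox{ or }-2 & p_j=0\end{cases}
\label{T:nu}\end{equation}
with a non-zero constant. Thus $Y_{0j}$ does not vanish identically, and it
determines $m_j$.

The function $Y_{01}$ likewise determines $m_1$. If $m_1=1$, it is
$O(\rme^{-s}/s)$. If $m_1\ge2$, then $p_1>0$, and the simple pole makes it
asymptotic to a non-zero multiple of $\rme^{-s}s^{(m_1-1)/2}$.

\paragraph{Isolation of the signals}
Take two admissible models whose functions $\hat C$ agree on a subinterval of
$(0,1)$. A tilde marks the second model, and $\Delta$ denotes the difference
between the two. We show by induction on $l\ge1$ that
\begin{equation}
a_l=\tilde a_l\;,\qquad m_l=\tilde m_l\;,\qquad \Delta Y_{0l}=0\;.
\label{T:ind}\end{equation}
Assume this for all indices below $l$. Then (\ref{Z:ref}) gives
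\begin{equation}
\Delta X_j=e_j\,\Delta X_0\qquad(0\le j<l)\;.
\label{T:X}\end{equation}
Let $a=\min(a_l,\tilde a_l)$, where a missing point counts as $\infty$. If
both are missing, we are done. Write $[\,\cdot\,]_a$ for the part of level
$a$. We claim that $[\Delta X_0]_a=0$. Every pair $k<k'$ of level $a$
satisfies $a_k<a/2<a_{k'}$, and the two models have the same points below $a$.
There are two cases.
\begin{itemize}
\item The midpoint $a/2$ is not one of these points. Let $a_j$ be the last
point below it. No term $U_k$ has level $a$, and every pair of level $a$ occurs
in $X_j$. Separation of levels in (\ref{Z:dec}) gives $[\Delta X_j]_a=0$.
Separation of levels in (\ref{T:X}) then gives the claim.
\item The midpoint is $a_j$, with $1\le j<l$. Condition~(ii), applied to a
model containing the point $a$, gives $m_j=1$. Hence $e_j=-e_{j-1}$. No pair
of level $a$ contains $j$, so $[X_j]_a=[X_{j-1}]_a$ in both models. Now
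(\ref{T:X}) gives $[\Delta X_0]_a=-[\Delta X_0]_a$, which is the claim.
\end{itemize}
But $[X_0]_a$ equals $Y_{0l}$ if $a_l=a$, and zero otherwise. For $l=1$, both
models have $a_1=1$. For $l\ge2$, the non-vanishing in (\ref{T:nu}) forces
$a_l=\tilde a_l$. In either case $\Delta Y_{0l}=0$, and therefore
$m_l=\tilde m_l$. This proves (\ref{T:ind}), so the two models have the same
$M$ and the same $T_c$.

It follows that $\Delta X_0=0$, and by (\ref{Z:ref}) that $\Delta X_j=0$ for
all $j$. The terms of $X_j-X_{j-1}=\sum_{k\ne j}Y_{jk}$ have distinct levels.
Hence
\begin{equation}
\Delta Y_{jk}=0\qquad\mbox{for all }j,k\;.
\label{T:all}\end{equation}

\section{\label{P} Recovery of the Fano parameters}

The two models now share $\chi$. Thus (\ref{T:all}) says that every bracket in
(\ref{Z:asy}) vanishes when $J$ is replaced by $\Delta J$. We examine the
leading terms in turn.

\paragraph{Single groups}
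The bracket $\langle\Delta J\rangle_{01}$ gives $\Delta p_1=0$, so $\Delta J$
is regular at $\xi_i=1$. For $j\ge2$, the order $s^2$ of
$\langle\Delta J\rangle_{0j}$ gives $\Delta A_j=0$. With
$\beta_j=\Delta|R_j|^2$, this reads
\begin{equation}
\beta_j=-2a_j^2d_j\;\Delta(p_j^2)\;.
\label{P:beta}\end{equation}
So $\Delta J$ has only simple poles in each $\xi_i$. Its residue at
$\xi_1=a_j$ is
\begin{equation}
r_j+2\psi_j(\xi_2)-4\psi_j(-\eta)\;,\qquad
\psi_j=\tfrac12\,\Delta\big(R_j^*\,g+R_j\,\bar g\big)\;,
\end{equation}
where $r_j$ is a constant. As $\psi_j(0)=0$, the order $s$ of the same bracket
gives $r_j=0$.

\paragraph{Pairs of groups}
For $2\le j<k$, the most singular term of $\Delta J$ at the corner
$(a_k,a_j,0)$ is $2\Delta\,{\rm Re}(R_j^*R_k)/[(\xi_1-a_k)(\xi_2-a_j)]$.
Therefore
\begin{equation}
\Delta\,{\rm Re}(R_j^*R_k)=0\quad(j\ne k)\;,\qquad
\psi_j(\xi)=\frac{\beta_j\,\xi}{a_j(\xi-a_j)}-\xi\,\Delta(p_0\,{\rm Re}\,R_j)\;.
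\label{P:off}\end{equation}
The order $s$ of $\langle\Delta J\rangle_{1j}$ gives $\psi_j(1)=0$. Thus
\begin{equation}
\Delta(p_0\,{\rm Re}\,R_j)=-\frac{\beta_j}{d_j}\;,\qquad
\psi_j(\xi)=\frac{\beta_j}{d_j}\;\frac{\xi(\xi-1)}{\xi-a_j}\;.
\label{P:psi}\end{equation}
By (\ref{Z:rule}), the order $s$ of $\langle\Delta J\rangle_{jk}$ gives
$\psi_k(a_j)/\mu_k+\psi_j(a_k)/\mu_j=0$. Inserting (\ref{P:psi}), we find
\begin{equation}
\frac{\beta_j}{\mu_j\,d_j^2}=\frac{\beta_k}{\mu_k\,d_k^2}\qquad(j,k\ge2)\;.
\end{equation}
In view of (\ref{P:beta}), the differences $\Delta p_2,\dots,\Delta p_n$ are
all positive, all negative, or all zero.

\paragraph{Long and short times}
Return to the variables of (\ref{A:I}). For $x\ge-1$ we have $g=p_0x+O(1)$.
Since $\Delta p_1=0$, we also have
$\Delta f=\Delta(p_0^2)\,x(1+x)+O(1+|x|)$. Hence, for large $t$ and uniformly
on the domain of integration,
\begin{equation}
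\Delta J=\Delta(p_0^2)\,\big\{4t^2+2\,\cD[x(1+x)]\big\}+O(t)\;,\qquad
\cD[x(1+x)]\ge0\;.
\end{equation}
The weight of $\cI$ is positive, so $\Delta\hat C=0$ requires $\Delta p_0=0$.
Now (\ref{A:C0}) gives $\sum_{j\ge2}\Delta p_j=0$. These differences have a
common sign, so they all vanish, and so do the $\beta_j$.

Only this paragraph has used times $t>1$. They are not needed for distinct
$T_c<1$. In that case $|z_j|=p_j$ and $A_j=3a_j^2d_jp_j^2$, which gives
$\Delta p_j=\beta_j=0$ for $j\ge2$ directly. Then $\Delta p_0=0$ follows from
(\ref{A:C0}).

By (\ref{P:off}) and (\ref{P:psi}), the numbers $p_0,R_2,\dots,R_n$, viewed as
vectors in the plane, have the same Gram matrix in both models. They are
therefore related by one rotation or reflection of the plane. If $p_0>0$, this
map fixes the real axis pointwise. As $R_j$ is a fixed positive multiple of
$z_j$, the uniqueness theorem is proved.

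\section{\label{S} Limit of perfect coupling}

Let all $T_c=1$, and put $L=M+1$. Then $z_1$ drops out of (\ref{A:C}), so only
the sum of the external and internal Fano parameters is visible. We show that,
for every $M$ and all $t>0$,
\begin{equation}
\hat C=2p_0^2\,(\rho+t\varphi)+4p_0p_1\,\varphi-\frac{2p_1^2}{L}\,\varphi'\;,
\qquad \rho(t)=1-M\int_0^t\rmd t'\,\varphi(t')\;,
\label{S:C}\end{equation}
\begin{equation}
\varphi(t)=\int_{\max(0,t-1)}^t\!\rmd r\;(1-t+r)^M
\left[L\,B(r)+\frac{1-t+r}{t\,(1+r)^L}\right]\;,
\label{S:phi}\end{equation}
\begin{equation}
B(r)=\int_0^r\!\frac{\rmd v}{(1+2r+v^2)^{(M+3)/2}}
=\frac{1}{(1+2r)^{1+M/2}}\int_0^{r/(1+r)}\!\rmd y\;(1-y^2)^{M/2}\;.
\end{equation}
These integrals are elementary. For even $M$, $B$ is rational. For odd $M$, it
is rational up to a multiple of $(1+2r)^{-1-M/2}\arcsin[r/(1+r)]$, and an
integration by parts leaves a rational integrand. For example,
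\begin{equation}
\varphi(t)=1-2\ln(1+t)+\frac{2t}{\sqrt{1+2t}}\,\arcsin\frac{t}{1+t}
\qquad(M=1,\;t\le1)\;.
\end{equation}

\paragraph{Reduction to one function}
Define $\varphi=\cI\{\cD x\}=2t\,\cI\{1\}$ and $\rho=\cI\{\cD[x(1+x)]\}$. The
latter is the survival probability~\cite{SS97}. We have
\begin{equation}
J=p_0^2\big\{4t^2+2\,\cD[x(1+x)]\big\}+4p_0p_1\,\cD x+2p_1^2\,\cD[x/(1+x)]\;.
\end{equation}
The terms are related by Ward identities of the kind which express
unitarity~\cite{VWZ85}. Let the vector field $v(x)\partial_x$, with $v=x$ or
$v=x(1+x)$, act simultaneously on $x_1$, $x_2$ and $-\lambda$. It changes $t$
at the rate $\cD v/2$. Since $[v(x)-v(y)]/(x-y)=[v'(x)+v'(y)]/2$, its
divergence with respect to the weight in (\ref{A:I}), without the delta
function, is $\cD[v'-vP'/P]/2$, where $P=x(1+x)^L$.

There is no boundary flux. The field is tangent to the faces $x_1=x_2$,
$x_2=0$ and $\lambda=0$, and the weight vanishes at $\lambda=1$. The flux
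through a thin tube around $x_2=\lambda=0$ vanishes like the square root of
its radius. Therefore
\begin{equation}
\frac{\rmd}{\rmd t}\,\cI\{\cD v\}=\cI\{\cD[v'-vP'/P]\}\;.
\end{equation}
The two choices of $v$ give $\varphi'=-L\,\cI\{\cD[x/(1+x)]\}$ and
$\rho'=-M\varphi$. With $\rho(0^+)=1$, this proves (\ref{S:C}).

\paragraph{Integration}
Put $u_i=x_i+\lambda$, so that $2t(x_1-x_2)=u_1^2-u_2^2$. The Laplace
transform of $\varphi$ is
\begin{equation}
\frac14\int_{x_1>x_2>0}\!\!\rmd x_1\rmd x_2\int_0^1\!\rmd\lambda\;
\omega(x_1)\,\omega(x_2)\,\Omega(\lambda)\,\big(u_2^{-2}-u_1^{-2}\big)\;,
\label{S:lap}\end{equation}
where $\omega=P(x)^{-1/2}\rme^{-sx/2}$ and
$\Omega=\lambda(1-\lambda)^L\rme^{-s\lambda}$. As in Widom's treatment of
orthogonal ensembles~\cite{Wid99}, we exploit the rational logarithmic
derivative of the weight. With $u=x+\lambda$, differentiation verifies
\begin{equation}
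\frac{\omega\Omega}{u^2}=\frac{L\,\omega\Omega}{(1+x)\lambda(1-\lambda)}
+\frac{s\,\omega\Omega}{\lambda}
+\partial_x\frac{2x\,\omega\Omega}{\lambda u}
+\partial_\lambda\frac{\omega\Omega}{u}\;.
\end{equation}
Insert this in (\ref{S:lap}). The second term cancels by antisymmetry, and the
fourth integrates to zero. In the first, use $r=(x_1+x_2)/2$ and
$v=\sqrt{x_1x_2}$ as variables. The third leaves two equal boundary terms at
$x_1=x_2=r$. The result is
\begin{equation}
\int_0^\infty\!\rmd r\int_0^1\!\rmd\lambda\;\rme^{-s(r+\lambda)}
\left[L\,(1-\lambda)^MB(r)+\frac{(1-\lambda)^L}{(r+\lambda)(1+r)^L}\right]\;,
\end{equation}
which is the Laplace transform of (\ref{S:phi}).

\paragraph{Short times}
With $B=r-(L+2)r^2+O(r^3)$, equation~(\ref{S:phi}) gives
$\varphi=1-Lt+\frac12L(L+1)t^2-\frac16L(L^2+3L+4)t^3+O(t^4)$. Hence
\begin{align}
\rme^{Mt}\,\hat C={}&p_0^2\,[2+2t+(M-2)t^2]+p_0p_1\,[4-4t+2(M+2)t^2]
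\nonumber\\ &+p_1^2\,[2-4t+(M+8)t^2]+O(t^3)\;.
\end{align}
The first bracket is the expansion conjectured in~\cite{Gor05} for indirect
decay. In the last bracket, $M+8$ replaces the conjectured $M+4$, and it
matches the fitted values tabulated there. The expansion of $\rho$ agrees to
this order with the series of~\cite{GWKR09}, which (\ref{S:C}) and
(\ref{S:phi}) replace by a closed form valid also beyond the Heisenberg time.
The coefficient of $p_1^2$ in (\ref{S:C}) is a total derivative. Its time
integral is $2\varphi(0)/L=2/(M+1)$, the weak localization value.

\section{\label{C} Conclusions}

Reference~\cite{Gor05} showed that the statistical Fano parameters enter the
autocorrelation function. We have shown that they can be recovered from it,
without prior knowledge of the number of channels or their couplings. For
distinct $T_c<1$ and $\sind>0$, the orientation of the energy axis is the only
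information lost. Perfectly coupled channels lose, in addition, the
distinction between external and internal interference.

Some degenerate models are left out by conditions (i) and (ii), and we do not
know whether these conditions are necessary. We also give no values for the
stability constants. They must deteriorate as one approaches the absorptive
limit of infinitely many weak channels, where only $\sum_cT_c$, $\sum_jp_j$
and $|\sum_jz_j|$ survive. Explicit constants would tell how many channels an
experiment of given accuracy can resolve.

\appendix
\section{Estimates for the contour integrals}

\paragraph{Convergence}
All contours lie in a closed sector $|\arg\xi|\le\theta_0<\pi/2$, where
$|\xi+\eta|\ge(|\xi|+|\eta|)\cos\theta_0$. Since $J$ vanishes at
$\xi_1=\xi_2=\eta=0$, the product $|(\xi_1-\xi_2)J|$ is bounded there by a
multiple of $|\xi_1+\eta|^2+|\xi_2+\eta|^2$. When one or both $\xi_i$ are
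small, the $\eta$-integral thus produces at most logarithms. Together with the
factors $\xi_i^{-1/2}$ these are integrable, and small arcs at the origin do
not contribute. At infinity, the exponential dominates all other factors.

\paragraph{Asymptotic expansion}
Place the loops at a distance $1/s$ from the cuts, and rescale the distances
from the corner by $s$. The region where a rescaled variable exceeds $\sqrt s$
contributes less than any power of $1/s$, relative to $\rme^{-s\ell}$. In the
remaining region, the regular factors can be expanded in Taylor series with
integrable remainders. They are non-zero at the corner, apart from $J$ itself.
This gives (\ref{Z:asy}) and (\ref{Z:rule}).

\paragraph{Separation of levels}
Let $F(s)$ be $\rme^{s\ell}$ times a term of level $\ell$. The cuts, the
contours $\gamma_j$ and the $\eta$-ray can be turned to any common direction
$\rme^{-\rmi\theta}$, $0<\theta<\pi/2$, without meeting a singularity. This
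continues $F$ analytically to $|\arg s-\theta|<\pi/2$. Keep the loops at a
distance of order $1/|s|$ from the cuts. Then, for large $|s|$, $F$ is bounded
by a power of $|s|$ throughout the sector $-\pi/4\le\arg s\le7\pi/8$, whose
opening exceeds $\pi$.

Suppose that a finite combination of terms vanishes for $s>0$. Let $F$ now be
its part of lowest level $\ell$, multiplied by $\rme^{s\ell}$. Then
$F=O(\rme^{-cs})$ on the positive axis, for some $c>0$. Shift the apex of the
sector to a large $s_0>0$, divide $F$ by a power of $s$, and map the sector
onto ${\rm Re}\,\zeta\ge0$ by $\zeta\propto(s-s_0)^{8/9}$. The result is a
bounded analytic function $G(\zeta)$, which is $O(\exp(-c'|\zeta|^{9/8}))$
along an interior ray.

For any $A>0$, apply the Phragm\'en-Lindel\"of principle on both sides of that
ray. It shows that $G\,\rme^{A\zeta}$ is bounded in the half plane. This
function is then bounded by its supremum on the imaginary axis, which does not
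depend on $A$. Letting $A\to\infty$ gives $G=0$. Repeating the argument for
the successive levels proves the statement.

\end{document}
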